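\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Detuned ultracold two-level atom in a quadratic mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Jaynes-Cummings model with quantized atomic motion for a quadratic mode and any detuning.
The evolution operator, previously available only on resonance, is given by an energy integral of explicit sums, and it cannot be reduced to finitely many squeeze operators.
In particular, we prove that the population that stays trapped on resonance escapes off resonance as a stretched exponential in time, with exponent $3/5$ and a constant that we find in closed form.
\end{abstract}

\maketitle

\section{Introduction}

The Jaynes-Cummings model \cite{JC} accounts for the exchange of excitations between a two-level atom and one cavity mode.
When the atom is very slow, the mode also acts on it as a mechanical potential, and the center of mass must be quantized \cite{Englert},
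\begin{equation}
\hat H=\frac12\hat p^2+\omega\hat a^\dagger\hat a+\frac{\omega_q}{2}\hat\sigma_z+g(\hat z)\left(\hat a^\dagger\hat\sigma_-+\hat a\hat\sigma_+\right).
\end{equation}
Here $\hbar$ and the mass are set to one, $\hat z$ and $\hat p$ are the atomic position and momentum, $\hat a$ annihilates a photon of frequency $\omega$, and the Pauli matrices describe a transition of frequency $\omega_q$.
This is the Hamiltonian of the mazer \cite{Scully,Meyer}, and the single-photon forces that it describes can bind an atom in an optical cavity \cite{Hood}.

For zero detuning, $\delta=\omega_q-\omega=0$, the problem splits into scalar Schr\"odinger equations, and several modes have been solved \cite{Meyer,Loffler}.
Detuning couples these equations.
It has been treated exactly for the piecewise constant mesa mode \cite{Bastin}, also under gravity \cite{Martin}, and adiabatically for smooth modes \cite{Larson}.
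For a classically driven atom, the evolution operator is known exactly in a linear potential and perturbatively in a quadratic one \cite{Bohringer}.
The closest work is that of Soto-Eguibar \emph{et al.} \cite{Soto}, who wrote the resonant evolution operator for a quadratic mode in terms of squeeze operators.
They state that the detuned case is tractable too, but give no formula for it.
The same coupled equations were studied by Hacker and Malomed \cite{Hacker}, who found exact bound states at special parameters and approximate ones elsewhere.
The spectra of related Rabi models are analyzed in Ref.~\cite{Swiderski}.

Here, we obtain the exact evolution operator of the quadratic mode for every detuning, Eq.~(\ref{eq:U}), and a sharp long-time escape law, Eq.~(\ref{eq:law}).
The next section reduces the Hamiltonian to a three-term recurrence.
We then construct the evolution operator and use it to find the decay rates of the trapped levels.
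Last, we follow an excited atom that meets a number state of the field.

\section{Dressed state and parity decomposition}

Let $g(z)=g_0+\lambda z^2/2$ with $\lambda\neq0$.
In the frame rotating at frequency $\omega$, the Hamiltonian is
\begin{equation}
\hat H_I=\frac12\hat p^2+\frac\delta2\hat\sigma_z+g(\hat z)\left(\hat a^\dagger\hat\sigma_-+\hat a\hat\sigma_+\right).
\end{equation}
An atom in $|g,0\rangle$ moves freely.
For $n\geq1$ excitations we use the dressed states $|\pm\rangle=(|e,n-1\rangle\pm\mathrm{sgn}\lambda\,|g,n\rangle)/\sqrt2$, which is equivalent to the right unitary decomposition of Ref.~\cite{Soto}, and define
\begin{equation}
\omega_n=\sqrt{|\lambda|\sqrt n},\qquad x=\sqrt{\omega_n}\,z,\qquad \tau=\omega_nt,\qquad
\epsilon=\frac{g_0\sqrt n\,\mathrm{sgn}\lambda}{\omega_n},\qquad \Delta=\frac{\delta}{2\omega_n}.
\end{equation}
In this sector $\hat H_I=\omega_n\hat h$, where
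\begin{equation}
\hat h=\begin{pmatrix}\hat H_++\epsilon&\Delta\\ \Delta&\hat H_--\epsilon\end{pmatrix},\qquad
\hat H_\pm=\frac12\left(-\partial_x^2\pm x^2\right).
\end{equation}
The upper branch confines the atom, the lower branch expels it, and the detuning couples them.

Parity is conserved.
Let $|m\rangle$ be $(-1)^m$ times the eigenstate of $\hat H_+$ with $2m$ quanta in the even block, labeled $k=1/4$, or with $2m+1$ quanta in the odd block, labeled $k=3/4$.
Then
\begin{align}
(\hat H_++\epsilon)|m\rangle&=E_m|m\rangle, & E_m&=2m+2k+\epsilon,\\
\hat H_-|m\rangle&=r_m|m+1\rangle+r_{m-1}|m-1\rangle, & r_m&=\sqrt{(m+1)(m+2k)}.
\end{align}
Since $\sum1/r_m=\infty$ and the coupling is bounded, $\hat h$ is essentially self-adjoint on finite combinations of the states $|m,\pm\rangle$, by Carleman's criterion \cite{Teschl}.
From now on we work in one block, and $K$ denotes a positive constant that may change from line to line.

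For $|\Psi\rangle=\sum_m(u_m|m,+\rangle+v_m|m,-\rangle)$, the stationary equations are
\begin{equation}
(E-E_m)u_m=\Delta v_m,\qquad r_mv_{m+1}+r_{m-1}v_{m-1}+\Delta u_m=2\eta v_m,
\label{eq:stat}
\end{equation}
with $\eta=(E+\epsilon)/2$.
Away from the levels $E_m$ they reduce to
\begin{equation}
(\mathcal Lv)_m\equiv r_mv_{m+1}+r_{m-1}v_{m-1}+(V_m-2\eta)v_m=0,\qquad V_m=\frac{\Delta^2}{E-E_m}.
\label{eq:rec}
\end{equation}
We write $|\Psi_E\rangle$ for the solution with $v_0=1$.

\section{Evolution operator off-resonance for a quadratic coupling}
\label{sec:U}

We first solve the recurrence. Set
\begin{equation}
a=k+\frac{\epsilon-E}{2},\qquad b=k-i\eta,\qquad \mu=\frac{\Delta^2}{4i},
\end{equation}
and $v_m=i^m\sqrt{m!/(2k)_m}\,y_m$, where $(\cdot)_m$ is the Pochhammer symbol.
The generating functions $Y=\sum y_m\xi^m$ and $X=\sum y_m\xi^m/(m+a)$ obey
\begin{equation}
(1-\xi^2)Y'+2(i\eta-k\xi)Y=2\mu X,\qquad \xi X'+aX=Y.
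\end{equation}
The substitution $s=2\xi/(1+\xi)$, $(Y,X)=(1+\xi)^{-2k}(f,\chi)$ turns them into
\begin{equation}
(1-s)f'-bf=\mu\chi,\qquad s(1-s/2)\chi'+(a-ks)\chi=f.
\end{equation}
This is a system of Heun type.
We extract its connection coefficient from the Taylor coefficients, in the spirit of Refs.~\cite{Schafke,Lisovyy}.
These satisfy
\begin{equation}
(j+1)f_{j+1}=(j+b)f_j+\mu\chi_j,\qquad (j+a)\chi_j=f_j+\tfrac12(j+2k-1)\chi_{j-1}.
\end{equation}
Iterating the second relation and writing $f_j=(b)_jD_j/j!$ gives $D_0=1$ and $D_{j+1}=D_j+\mu\sum_{l\le j}W_{lj}D_l$, where
\begin{equation}
W_{lj}=\frac{1}{(l+a)(l+b)}\prod_{m=l+1}^{j}\frac{m(m+2k-1)}{2(m+a)(m+b)}.
\end{equation}
Therefore
\begin{equation}
D_J=1+\sum_{r\geq1}\mu^r\sum_{0\le l_1\le j_1<l_2\le j_2<\cdots<l_r\le j_r<J}W_{l_1j_1}\cdots W_{l_rj_r},
\qquad D\equiv D_\infty .
\label{eq:D}
\end{equation}
The factors in the product tend to $1/2$, so $|W_{lj}|\le K(3/4)^{j-l}(l+1)^{-2}$.
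The $r$th term of $D$ is at most $(|\mu|\sum_{l\le j}|W_{lj}|)^r/r!$, and the series converges absolutely for every detuning.
Expanding $Y=\sum_jf_j(2\xi)^j(1+\xi)^{-2k-j}$ in powers of $\xi$, we obtain the stationary states as finite sums,
\begin{equation}
v_m=(-i)^m\sqrt{\frac{(2k)_m}{m!}}\;\sum_{j=0}^m\frac{(-m)_j(b)_j}{(2k)_j\,j!}\,2^jD_j,\qquad
u_m=\frac{\Delta\,v_m}{E-E_m}.
\label{eq:v}
\end{equation}

To normalize these states we need their tails.
Let $E$ be real and let $v$ be any real sequence that solves Eq.~(\ref{eq:rec}) for large $m$.
Since $r_m=m+k+1/2+O(1/m)$, the sequence $\phi_m=i^mm^{-1/2-i\eta}$ satisfies $(\mathcal L\phi)_m=O(m^{-3/2})$.
For $C_m=r_m(v_{m+1}\phi_m^*-v_m\phi_{m+1}^*)/2i$, direct substitution gives
\begin{align}
C_m\phi_j+C_m^*\phi_j^*&=r_m\,\mathrm{Im}(\phi_{m+1}\phi_m^*)\,v_j=[1+O(1/m)]\,v_j,\qquad j=m,m+1,\\
2i(C_m-C_{m-1})&=-v_m(\mathcal L\phi)_m^*.
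\end{align}
Together they imply $|C_m-C_{m-1}|\le Km^{-2}|C_{m-1}|$ for large $m$.
Hence $C_m$ has a limit $C$, which is zero only if $v$ vanishes from some index on, and
\begin{equation}
v_m=C\phi_m+C^*\phi_m^*+O(m^{-3/2}),\qquad v_{m+1}+iv_m=2iC\phi_m+O(m^{-3/2}).
\label{eq:tail}
\end{equation}
For $|\Psi_E\rangle$ we have $C\neq0$, and the estimates are uniform on compact sets that avoid the levels.

The constant $C$ follows from an Abelian argument: if $d_m=d\,(b)_m/m!+o(m^{k-1})$, then $(1-s)^b\sum d_ms^m\to d$ as $s\to1^-$, because $\mathrm{Re}\,b=k>0$.
Applied to $f$, this gives $(1-\xi)^bY\to2^{b-2k}D$.
On the other hand, Eq.~(\ref{eq:tail}) says that $\sqrt{\Gamma(2k)}\,y_m=Cm^{b-1}+(-1)^mC^*m^{b^*-1}+O(m^{k-2})$.
Up to the same error, the alternating part sums to a multiple of $(1+\xi)^{-b^*}$, which is regular at $\xi=1$.
The same limit thus equals $C\,\Gamma(b)/\sqrt{\Gamma(2k)}$, and
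\begin{equation}
C=\frac{2^{b-2k}\sqrt{\Gamma(2k)}}{\Gamma(b)}\,D.
\label{eq:C}
\end{equation}

We prove completeness with an absorbing truncation, a variant of a standard route to spectral densities \cite{Carmona,Aptekarev}.
Let $\hat Q_M$ project on $m\le M$, and let $\hat h_M=\hat Q_M\hat h\hat Q_M-ir_M|M,-\rangle\langle M,-|$ act on its range.
For $\mathrm{Im}\,E>0$, the resolvent $\hat R_M=(\hat h_M-E)^{-1}$ has norm at most $1/\mathrm{Im}\,E$.
It converges strongly to $(\hat h-E)^{-1}$, because $\hat h_M\psi=\hat h\psi$ for any finite combination $\psi$ once $M$ is large.
For such $\psi$, the function $\langle\psi|\hat R_M|\psi\rangle$ has nonnegative imaginary part and behaves as $-\|\psi\|^2/E$ at infinity.
It is therefore the Stieltjes transform of a positive measure, and these measures converge weakly to the spectral measure of $\psi$.

For real $E$ away from the levels,
\begin{equation}
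(\hat h_M-E)\hat Q_M|\Psi_E\rangle=-r_M(v_{M+1}+iv_M)|M,-\rangle\neq0.
\end{equation}
Any null vector of $\hat h_M-E$ would be a multiple of $\hat Q_M|\Psi_E\rangle$, so $\hat R_M$ exists.
From $\hat R_M-\hat R_M^\dagger=2ir_M\hat R_M|M,-\rangle\langle M,-|\hat R_M^\dagger$, the density of the $M$th measure is
\begin{equation}
\frac{|\langle\Psi_E|\psi\rangle|^2}{\pi r_M|v_{M+1}+iv_M|^2}\longrightarrow\frac{|\langle\Psi_E|\psi\rangle|^2}{4\pi|C|^2},
\end{equation}
and the convergence is locally uniform.
The rest of the spectral measure lies on the countable set of levels, so it comes from the projectors $\hat\Pi_N$ on the kernels of $\hat h-E_N$.
With Eq.~(\ref{eq:C}), we reach our first result.
\emph{For every detuning, the evolution operator in each block is}
\begin{equation}
e^{-i\hat H_It}=\int_{-\infty}^{\infty}dE\,\frac{\rho_0(E)}{|D(E)|^2}\,e^{-iE\omega_nt}\,|\Psi_E\rangle\langle\Psi_E|
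+\sum_Ne^{-iE_N\omega_nt}\,\hat\Pi_N,
\label{eq:U}
\end{equation}
\emph{where $D$ and $|\Psi_E\rangle$ are given by Eqs.~(\ref{eq:D}) and (\ref{eq:v}), and}
\begin{equation}
\rho_0(E)=\frac{4^{k-1}\,\Gamma(k-i\eta)\,\Gamma(k+i\eta)}{\pi\,\Gamma(2k)}.
\end{equation}
The formula holds between finite combinations of basis states and extends by continuity.
For $\delta=0$ we have $D_j=1$ and $\hat\Pi_N=|N,+\rangle\langle N,+|$, which is the operator of Ref.~\cite{Soto} in spectral form.

For $\delta\neq0$ the sum in Eq.~(\ref{eq:U}) is usually absent.
A normalizable solution at $E_N$ must have $C=0$, and Eq.~(\ref{eq:stat}) then forces $v_m=0$ for all $m\geq N$.
So $\hat\Pi_N=0$ unless $v_N(E_N)=0$.
In that case $\hat\Pi_N$ projects on the vector given by Eq.~(\ref{eq:v}) for $m<N$ and completed by $u_N=-r_{N-1}v_{N-1}/\Delta$; the exact solutions of Ref.~\cite{Hacker} have $N=1$.
As $v_N(E_N)$ is a polynomial of degree $N$ in $\Delta^2$, this happens in some block for only countably many detunings.
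We call all other nonzero detunings generic.

Let $\hat P_+$ project on the confining branch.
The operator $\hat P_+(\hat h-i)^{-1}$ is compact, since $\hat H_+$ has compact resolvent, and the integral in Eq.~(\ref{eq:U}) tends weakly to zero at long times.
Hence
\begin{equation}
\lim_{\tau\to\infty}\|\hat P_+e^{-i\hat h\tau}\psi\|=0\qquad\text{whenever all }\hat\Pi_N\psi=0.
\label{eq:escape}
\end{equation}

It follows that the resonant closed form has no detuned counterpart.
Call a unitary a generalized squeeze operator if it transforms position and momentum by a linear symplectic map.
\emph{For $\delta\neq0$ and $\tau>0$, the entry $\hat U_{-+}=\langle-|e^{-i\hat h\tau}|+\rangle$ is not a finite linear combination of such operators.}

To see this, suppose that $\hat U_{-+}=\sum_jd_j\hat S_j$ with distinct maps $\mathsf M_j$.
Choose a phase space vector $\zeta\neq0$ with distinct images $\mathsf M_j\zeta$, and let $\hat{\mathcal D}$ denote displacement.
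If $\hat S$ has the map $\mathsf M$, then $\hat{\mathcal D}(-R\mathsf M_j\zeta)\hat S\hat{\mathcal D}(R\zeta)$ tends weakly to zero as $R\to\infty$, unless $\mathsf M\zeta=\mathsf M_j\zeta$.
With $\hat U_{-+}$ in place of $\hat S$, the limit is thus $d_j\hat S_j$.
Now expand $\hat U_{-+}$ in its norm-convergent Dyson series in $\Delta$.
Each term is an integral of generalized squeeze operators over switching times $\tau_1<\tau_2<\cdots$.
Because $\hat H_+-\hat H_-=x^2$, the derivative $\partial_{\tau_1}\mathsf M\zeta$ vanishes only at the isolated times when the harmonic orbit of $\zeta$ crosses $x=0$.
So $\mathsf M\zeta=\mathsf M_j\zeta$ only on a set of measure zero, and dominated convergence gives $d_j=0$ for all $j$.
Then $\hat U_{-+}$ and its transpose $\hat U_{+-}$ vanish, and $\hat P_+$ commutes with every power of $e^{-i\hat h\tau}$.
By Eq.~(\ref{eq:escape}), the continuum states would have no upper component, which contradicts $u_0=\Delta/(E-E_0)$.

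\section{Decay rates of the trapped levels}

The speed of the escape is set by the zeros of $D$ near the real axis.
We locate them for any fixed $\Delta\neq0$, in the strip $|\mathrm{Im}\,E|\le1/50$, starting from the resonant Green function
\begin{equation}
G_{mj}(E)=i\int_0^\infty e^{i(E+\epsilon)\tau}S_{mj}(\tau)\,d\tau,\qquad S_{mj}=S_{jm}=\langle m|e^{-i\hat H_-\tau}|j\rangle.
\label{eq:G}
\end{equation}
With $\sin\varphi=\tanh\tau$, these $SU(1,1)$ matrix elements are given by Jacobi polynomials \cite{Bargmann},
\begin{equation}
S_{m+l,m}=(-i\sin\varphi)^l(\cos\varphi)^{2k}\sqrt{\frac{m!\,(2k)_{m+l}}{(m+l)!\,(2k)_m}}\;P_m^{(l,2k-1)}(\cos2\varphi),
\label{eq:S}
\end{equation}
whose normalization integral becomes
\begin{equation}
\int_0^\infty|S_{mj}|^2\tanh\tau\,d\tau=\frac{1}{2(m+j+2k)}.
\label{eq:norm}
\end{equation}

Put $L=m+j+2$ and split Eq.~(\ref{eq:G}) at $1/L$ and $4\ln L$.
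The first piece is $O(1/L)$.
The second is $O(L^{4/50-1/2}\sqrt{\ln L})$, by Eq.~(\ref{eq:norm}) and the Cauchy-Schwarz inequality.
For the third, the position kernel of $e^{-i\hat H_-\tau}$ has modulus $(2\pi\sinh\tau)^{-1/2}$, and the squared $L^1$ norm of $|m\rangle$ is at most $\pi\langle m|1+x^2|m\rangle$.
Thus $|S_{mj}|\le KLe^{-\tau/2}$ there, and this piece is $O(L^{4/50-1})$.
So $G_{mj}$ is analytic in the strip, where
\begin{equation}
|G_{mj}|\le KL^{-2/5}\le Kw_mw_j,\qquad w_m=(m+1)^{-1/5}.
\label{eq:bound}
\end{equation}

Divide the strip into cells $|\mathrm{Re}\,E-E_N|\le1$, $N\in\mathbb Z$.
We need a finer estimate of $G_{NN}$ in the $N$th cell as $N\to+\infty$.
For $1/N\le\tau\le\ln N$, Theorem 8.21.13 of Ref.~\cite{Szego} gives
\begin{equation}
S_{NN}=\frac{\cos(\Lambda\varphi-\pi/4)+O[1/(N\sin2\varphi)]}{\sqrt{\pi N\sinh\tau}},\qquad\Lambda=2(N+k).
\end{equation}
For $\tau\geq\ln N$, Theorem 7.32.2 there gives $|S_{NN}|\le KN^{2k-1}e^{-2k\tau}$, and for $\tau\le1/N$ we use $|S_{NN}|\le1$.
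Hence
\begin{equation}
G_{NN}=\frac{i}{2\sqrt{\pi N}}\sum_\pm e^{\mp i\pi/4}\int_0^\infty\frac{e^{i(E-E_N+2\epsilon)\tau}}{\sqrt{\sinh\tau}}\,e^{i\Lambda(\tau\pm\varphi)}d\tau+O(N^{-49/50}).
\end{equation}
The phases have derivatives $1\pm\mathrm{sech}\,\tau$, so the endpoint $\tau=0$ dominates \cite{Erdelyi}.
The integral with the upper sign is $O(\Lambda^{-1/2})$.
Since $\tau-\varphi=\tau^3/6+O(\tau^5)$, the other one is $\frac13\Gamma(\frac16)(6/\Lambda)^{1/6}e^{i\pi/12}+O(\Lambda^{-1/2})$.
Uniformly in the cell,
\begin{equation}
G_{NN}=\gamma\,e^{5\pi i/6}N^{-2/3}+O(N^{-49/50}),\qquad \gamma=\frac{3^{1/6}\,\Gamma(1/6)}{6\sqrt\pi}.
\label{eq:GNN}
\end{equation}

Next we relate $G$ to $D$, following the idea of Jost and Pais \cite{Jost}.
Let $p_m$ be $v_m$ at $\Delta=0$, and let $q_m=G_{m0}$.
As for any Jacobi matrix \cite{Teschl}, $G_{mj}=p_{\min(m,j)}q_{\max(m,j)}$ and $r_m(p_mq_{m+1}-p_{m+1}q_m)=1$.
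Variation of constants in Eq.~(\ref{eq:rec}) gives
\begin{equation}
v_m=p_m+\sum_{j<m}(p_mq_j-q_mp_j)V_jv_j.
\label{eq:volterra}
\end{equation}
For real $E$, Eqs.~(\ref{eq:G}) and (\ref{eq:S}) with $y=\tanh\tau$ yield
\begin{equation}
|q_{m+1}+iq_m|\le Km^{k-1/2}\int_0^1y^m(1-y)^{k-1}\left(1-y+\frac1m\right)dy=O(m^{-3/2}).
\end{equation}
Also $(v_{m+1}+iv_m)/(p_{m+1}+ip_m)\to D$, by Eqs.~(\ref{eq:tail}) and (\ref{eq:C}).
Inserting Eq.~(\ref{eq:volterra}) in this ratio, and writing $V=\mathrm{diag}(V_m)$, we find
\begin{equation}
D=1+\sum_jq_jV_jv_j,\qquad (1+GV)v=Dp.
\label{eq:LS}
\end{equation}
Equation (\ref{eq:volterra}) has the form $\mathsf Tv=p$ with $\mathsf T$ unit lower triangular, and $(1+GV)_{mj}=\mathsf T_{mj}+p_mq_jV_j$.
The finite sections of $1+GV$ therefore have determinants $1+\sum_{j\le M}q_jV_jv_j$, so $D=\det(1+GV)$.
By Hadamard's inequality, the principal minors of order $r$ of $GV$ contribute at most $r^{r/2}(K\sum_j|V_j|w_j^2)^r/r!$ to this determinant, which extends the identity to the strip.

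On sequences with the norm $\sup_m|v_m|/w_m$, the operator $GV$ is a norm limit of finite rank operators.
In the $N$th cell, let $V'$ be $V$ with its $N$th entry removed, so that $V'=V$ for $N<0$.
Then
\begin{equation}
\|GV'\|\le K\sum_{m\neq N}\frac{w_m^2}{|m-N|}=O\!\left(|N|^{-2/5}\ln|N|\right).
\label{eq:small}
\end{equation}
For large $|N|$ we can thus define $\tilde G=(1+GV')^{-1}G$ and $\tilde p=(1+GV')^{-1}p$ by Neumann series, and $\det(1+GV')\to1$.
In particular, $D\to1$ as $N\to-\infty$.
For $N\to+\infty$, restoring $V_N$ is a rank one change, which gives
\begin{equation}
D=[1+o(1)]\,\frac{Z_N(E)}{E-E_N},\qquad Z_N=E-E_N+\Delta^2\tilde G_{NN},
\label{eq:Z}
\end{equation}
with $\tilde G_{NN}=G_{NN}+O(N^{-4/5}\ln N)$.
By Rouch\'e's theorem, \emph{for large $N$ the $N$th cell contains exactly one zero of $D$, namely}
\begin{equation}
\mathcal E_N=E_N+\gamma\Delta^2e^{-i\pi/6}N^{-2/3}+O(N^{-4/5}\ln N).
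\label{eq:poles}
\end{equation}
The decay rate is $-2\,\mathrm{Im}\,\mathcal E_N\sim\gamma\Delta^2N^{-2/3}$, so higher levels live longer.

We also need the states attached to these zeros.
Write $F^\sharp(E)=F(E^*)^*$ for any function $F$.
Equation (\ref{eq:U}) at $\Delta=0$ gives $2\pi i\rho_0p_m^2=G_{mm}-G_{mm}^\sharp$ on the real axis, and hence in the strip.
With Eqs.~(\ref{eq:bound}), (\ref{eq:GNN}) and (\ref{eq:small}), it follows that
\begin{equation}
|p_m|,\ |\tilde p_m|\le K|\rho_0|^{-1/2}w_m,\qquad \rho_0\tilde p_N^2\sim\frac{\gamma}{2\pi}N^{-2/3}.
\label{eq:p}
\end{equation}
By the meromorphic Fredholm theorem, $v/D=(1+GV)^{-1}p$ is meromorphic in the strip.
So is $u/D=Vv/(\Delta D)$, as a square summable vector.
Solving Eq.~(\ref{eq:LS}) in the $N$th cell gives
\begin{equation}
\frac uD=\frac{V'\tilde p}{\Delta}+\frac{\Delta\,\tilde p_N}{Z_N}\,(1-V'\tilde G)|N\rangle,
\label{eq:u}
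\end{equation}
where the last term is absent for $N<0$.

Let $|\tilde N\rangle$ be $(1-V'\tilde G)|N\rangle$ at $E=\mathcal E_N$.
Its $N$th component is one, and the others are at most $Kw_mw_N/|m-N|$.
For $N\geq N_1$, the row and column sums of these bounds are uniformly small if $N_1$ is large.
Schur's test then gives, for any coefficients $c_N$,
\begin{equation}
\frac12\sum_{N\geq N_1}|c_N|^2\le\Big\|\sum_{N\geq N_1}c_N|\tilde N\rangle\Big\|^2\le2\sum_{N\geq N_1}|c_N|^2.
\label{eq:riesz}
\end{equation}

\section{An excited atom escaping from a number state field}

Consider an excited atom, and let $P(t)$ be the population of the confining branch.
On resonance, $P=1/2$ at all times.
At a generic detuning, however small, Eq.~(\ref{eq:escape}) gives $P\to0$ for any state of the motion and of the field.
The inversion vanishes with it, because $\hat\sigma_z$ exchanges the branches and so $|\langle\hat\sigma_z\rangle|\le2\sqrt P$.

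To find the rate, we take a generic detuning and a field with $n-1$ photons.
We assume that the initial amplitudes $\psi_m^\pm=\langle m,\pm|\psi\rangle$ decay faster than any exponential.
This covers the number and coherent states of the oscillator $\hat H_+$ and their finite superpositions.
In each occupied parity block, Eq.~(\ref{eq:U}) gives
\begin{equation}
\hat P_+\psi(\tau)=\int dE\,e^{-iE\tau}\rho_0\,\frac uD\,\frac{\Phi}{D^\sharp},\qquad
\Phi(E)=\sum_m\left(u_m\psi_m^++v_m\psi_m^-\right).
\label{eq:int}
\end{equation}

Let $B=\sqrt2\,(2|\eta|+\sup_j|V_j|)$.
Since $r_m\geq r_{m-1}$ and $r_m\geq(m+1)/\sqrt2$, Eq.~(\ref{eq:rec}) implies, for any $0<y<1$,
\begin{equation}
|v_m|\le\prod_{j=1}^m\left(1+\frac Bj\right)\le y^{-m}(1-y)^{-B-1},\qquad|u_m|\le\frac{B}{|\Delta|}|v_m|.
\label{eq:growth}
\end{equation}
Thus $\Phi$ is meromorphic, with at most simple poles at the levels, and $\Phi\not\equiv0$ by completeness.
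Letting $y$ be small shows that $|\Phi|\le e^{o(|E|)}$ wherever $B=O(|E|)$.
This includes the points $\mathcal E_N$ and all points at a fixed distance from the levels.

The integrand in Eq.~(\ref{eq:int}) has no real poles, because each of its components is integrable.
Move the contour down to a horizontal line in the strip that avoids the poles.
Stirling's formula gives $|\rho_0|=e^{-\pi|E|/2+O(\ln|E|)}$.
By Eqs.~(\ref{eq:Z}), (\ref{eq:p}) and (\ref{eq:u}), the vector multiplying $e^{-iE\tau}$ has norm at most $e^{-\pi|E|/4+o(|E|)}$ on that line and on the edges between cells, which justifies the shift.
Apart from the $\mathcal E_N$, only finitely many poles are crossed.
Therefore, for some $\kappa>0$,
\begin{equation}
\hat P_+\psi(\tau)=\sum_{N\geq N_1}c_Ne^{-i\mathcal E_N\tau}|\tilde N\rangle+O(e^{-\kappa\tau}),\qquad
c_N=-2\pi i\,\frac{\Delta\,\rho_0\,\tilde p_N\,\Phi}{Z_N'\,D^\sharp}\bigg|_{\mathcal E_N}.
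\label{eq:exp}
\end{equation}
Cauchy's estimate gives $Z_N'(\mathcal E_N)\to1$, while Eqs.~(\ref{eq:GNN}) and (\ref{eq:Z}) give $D^\sharp(\mathcal E_N)\to1-e^{i\pi/3}\neq0$.
Hence
\begin{equation}
|c_N|^2=e^{-\pi N+O(\ln N)}\,|\Phi(\mathcal E_N)|^2.
\label{eq:c}
\end{equation}

It remains to exclude a systematic cancellation in $\Phi$.
We claim that, for each fixed $0<\nu<1$,
\begin{equation}
\max_{N_0\le N\le(1+\nu)N_0}|\Phi(\mathcal E_N)|\geq e^{-o(N_0)}\qquad(N_0\to\infty).
\label{eq:lower}
\end{equation}
Fix a nonreal $E_*$ with $\Phi(E_*)\neq0$.
Take $0<\vartheta<\nu/8$ and $J=\lfloor\vartheta N_0\rfloor$, and let $\Phi_J$ be the part of $\Phi$ with $m<J$.
By Eq.~(\ref{eq:growth}), $\Phi-\Phi_J$ is smaller than any exponential in $N_0$ at $E_*$ and at the points in Eq.~(\ref{eq:lower}).
By Eq.~(\ref{eq:rec}), $\Phi_J=A(E)/\prod_{j<J}(E-E_j)$ with a polynomial $A$ of degree less than $2J$.

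Interpolate $A$ at $2J$ of the points $\mathcal E_N$, with indices spaced by $d=\lfloor\nu N_0/2J\rfloor$.
Lagrange's formula bounds $|A(E_*)|$ by the largest of these values times
$(KN_0/d)^{2J-1}/(2J-1)!$, which is at most $(K/\nu)^{2J}$.
The denominator of $\Phi_J$ has modulus at most $(KN_0)^J$ at the nodes and at least $J!/K^J$ at $E_*$.
Consequently,
\begin{equation}
|\Phi_J(E_*)|\le\left(\frac{K}{\nu^2\vartheta}\right)^{\vartheta N_0}\max_{N_0\le N\le(1+\nu)N_0}|\Phi_J(\mathcal E_N)|,
\end{equation}
with $K$ independent of $\vartheta$.
Letting $N_0\to\infty$ and then $\vartheta\to0$ proves Eq.~(\ref{eq:lower}).

By Eqs.~(\ref{eq:poles}), (\ref{eq:riesz}), (\ref{eq:exp}) and (\ref{eq:c}), the population of the block equals, up to a bounded factor and an exponentially small term,
\begin{equation}
\sum_{N\geq N_1}|\Phi(\mathcal E_N)|^2\exp\left\{-[1+o(1)]\,\pi N-[1+o(1)]\,\gamma\Delta^2\tau N^{-2/3}\right\},
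\end{equation}
where $o(1)$ refers to $N\to\infty$.
Small weights compete with long lifetimes, as they do for diffusion among random traps \cite{Donsker}.
The function $\pi N+\gamma\Delta^2\tau N^{-2/3}$ takes its minimum, $5\pi N_*/2$, at
\begin{equation}
N_*=\left(\frac{2\gamma\Delta^2\tau}{3\pi}\right)^{3/5}.
\end{equation}
The bound $|\Phi(\mathcal E_N)|\le e^{o(N)}$ makes the sum at most $e^{-[1+o(1)]5\pi N_*/2}$.
Equation (\ref{eq:lower}), with $N_0=\lceil N_*\rceil$ and $\nu$ arbitrarily small, gives the matching lower bound.
The exponent is the same in both parity blocks, and we reach our second result.
\emph{For every generic detuning and every initial state in the class above,}
\begin{equation}
\lim_{t\to\infty}\frac{-\ln P(t)}{(\delta^2t/\omega_n)^{3/5}}
=\frac{5\pi}{2}\left[\frac{3^{1/6}\,\Gamma(1/6)}{36\,\pi^{3/2}}\right]^{3/5}\approx1.02.
\label{eq:law}
\end{equation}
The limit does not depend on $g_0$, on the sign of $\lambda$, or on the initial position and momentum, and it does not require a small detuning.
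For example, Fig.~1(a) of Ref.~\cite{Soto} considers an excited atom in a coherent motional state and an empty cavity with $|\lambda|=1$.
A generic detuning replaces its constant $P=1/2$ by $\ln P\sim-1.02\,(\delta^2t)^{3/5}$.

\section{Conclusion}

We have given the exact evolution operator of an ultracold two-level atom in a quadratic mode at any detuning, and shown that its finite squeeze operator form is special to resonance.
Outside a countable set of detunings, the confining branch empties completely.
Its high levels decay at rates proportional to $N^{-2/3}$, which leads to a stretched exponential escape with exponent $3/5$.
The derivation of Eq.~(\ref{eq:U}) uses only $k>0$, so it also covers an isotropic quadratic mode in $d$ dimensions, with $k=\ell/2+d/4$ for angular momentum $\ell$.

The evolution operator applies to all initial states, whereas Eq.~(\ref{eq:law}) is proved for a fixed excitation number and rapidly decaying motional amplitudes.
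We do not claim the same law for squeezed or thermal motion, or for a coherent field.
In a real cavity, it can apply only while losses are negligible and the levels near $N_*$ fit inside the parabolic part of the mode.

\end{document}
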